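\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Commutativity preservers with arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Commutativity preserving map, zero Lie product determined Banach algebra, functional identity, current algebra, $C^*$-algebra.}

\begin{abstract}
We determine the structure of commutativity preserving linear maps without any assumption on their range. Let $A$ be a unital algebra of characteristic $0$ with no simple quotient of dimension $1$ or $4$ over its centre. We first show that every linear map $\phi$ from $A$ into a Lie algebra satisfying $[\phi(x^2),\phi(x)]=0$ is, modulo the centre of the Lie algebra generated by its range, of the form $a\mapsto\Theta(ta)$, where $\Theta$ is a Lie homomorphism defined on a subalgebra of the current algebra $A[t]$. We then show that a $C^*$-algebra has no two-dimensional irreducible representation if and only if each of its bounded self-adjoint commutativity preservers is the sum of a central map and a series of weighted Lie $*$-homomorphisms with commuting ranges.
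\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra, let $\mathfrak l$ be a Lie algebra (for instance, an associative algebra with the product $[a,b]=ab-ba$), and let $\phi\colon A\to\mathfrak l$ be a linear map that \emph{preserves commutativity}:
\begin{equation}\label{CP}
a,b\in A,\ [a,b]=0\ \ \Longrightarrow\ \ [\phi(a),\phi(b)]=0.
\end{equation}
In particular,
\begin{equation}\label{SQ}
[\phi(x^2),\phi(x)]=0\quad(x\in A).
\end{equation}
If the target is associative, the obvious examples are the \emph{standard} maps $\lambda\sigma+\zeta$, where $\sigma$ is a Jordan homomorphism, $\lambda$ is a central element, and $\zeta$ takes central values. Since the work of Watkins~\cite{W}, bijective or surjective preservers have been shown to be standard on ever larger classes of algebras; see~\cite{Br93,BM,BCM}. For Banach algebras, the most general theorem is due to Bre\v sar, Escolano, Peralta and Villena~\cite{BEPV}. It concerns surjections between unital Banach algebras having no quotient isomorphic to $\mathbb C$ or $M_2(\mathbb C)$, the target being semisimple. Without surjectivity much less is known. The basic result says that a preserver from a central simple algebra of finite dimension greater than $4$ into \emph{itself} is standard or has commutative range~\cite{ORS,BS}.

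The notion of a zero Lie product determined algebra grew out of this last result. Its analytic version was introduced by Alaminos, Bre\v sar, Extremera and Villena~\cite{ABEV1,ABEV2} as the Lie counterpart of property $\mathbb B$, the tool by which zero product preservers are shown to be weighted homomorphisms~\cite{ABEV0}. For a continuous map satisfying~\eqref{CP}, it gives $[\phi(a),\phi(b)]=T([a,b])$ with $T$ linear. This was used in~\cite{Br20} to treat bijective maps. Our aim is to find what a commutativity preserver looks like when nothing is assumed about its range.

Write $\mathfrak c(A)$ for the Lie subalgebra of the polynomial algebra $A[t]$ generated by $tA$, and $\mathfrak l_\phi$ for the Lie algebra generated by $\phi(A)$. We say that $\phi$ \emph{extends to the current algebra} if
\[
\phi(a)=\Theta(ta)\quad(a\in A)
\]
for some Lie homomorphism $\Theta\colon\mathfrak c(A)\to\mathfrak l$. Such a map clearly satisfies~\eqref{CP}. We say that $\phi$ \emph{extends modulo the centre} if the induced map $A\to\mathfrak l_\phi/Z(\mathfrak l_\phi)$ extends to the current algebra. Finally, a unital algebra has \emph{no small quotients} if none of its simple quotients has dimension $1$ or $4$ over its centre. For a complex Banach algebra this is exactly the condition in~\cite{BEPV}.

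Section~\ref{s2} contains examples which show what can be expected. In Section~\ref{s3} we solve some functional identities with values in a bimodule. They are used in Section~\ref{s4} to prove our first main result, Theorem~\ref{main}: \emph{if $A$ has characteristic $0$ and no small quotients, then every linear map satisfying~\eqref{SQ} extends modulo the centre}. We deduce a description of all preservers $A\to M_m(\mathbb C)$ with irreducible range, for every $m$. We also remove both the semisimplicity and the Banach algebra structure from the theorem of~\cite{BEPV}. In Section~\ref{s5} we combine Theorem~\ref{main} with the fact that $C^*$-algebras are zero Lie product determined. The outcome is our second main result, Theorem~\ref{cstar}: \emph{on a $C^*$-algebra with no two-dimensional irreducible representation, every bounded self-adjoint commutativity preserver into $B(H)$ has the form}
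\[
\phi(a)=\mu(a)+\sum_i h_i\rho_i(a),
\]
\emph{where $\mu$ and the weights $h_i$ are central in $\phi(A)''$, and the $\rho_i$ are Lie $*$-homomorphisms with commuting ranges}. The condition on the algebra is also necessary.

For $A=M_n(\mathbb C)$, Theorem~\ref{main} can be extracted from~\cite{BS} and the computation of the homology of $t\,\mathfrak{sl}_n[t]$ by Garland and Lepowsky~\cite{GL}; see also the presentations of current algebras by Chari and Greenstein~\cite{CG}. Section~\ref{s3} builds on the strong degree method (\cite[Chapter~2]{BCM}, \cite{ABV}). The last step in the proof of Theorem~\ref{cstar} is modelled on the decomposition of bounded representations of gauge Lie algebras into evaluation representations, due to Janssens and Neeb~\cite{JN}.

\section{Examples}\label{s2}

Once the target is allowed to be large, standard maps no longer suffice. Let $n\ge2$, let $(\lambda_i)$ be a summable sequence of non-negative numbers, and define
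\begin{equation}\label{tensor}
\phi\colon M_n(\mathbb C)\to\bigotimes_{i=1}^\infty M_n(\mathbb C),\qquad \phi(a)=\sum_i\lambda_i\,a^{(i)},
\end{equation}
where $a^{(i)}$ is the copy of $a$ in the $i$th factor. This map is completely positive, has norm $\sum\lambda_i$, and preserves commutativity. It extends to the current algebra by $\Theta(t^ka)=\sum\lambda_i^ka^{(i)}$. Already for $\phi(a)=a\otimes1+2\otimes a$ we have $[\phi(a),\phi(b)]-\phi([a,b])=2\otimes[a,b]$. The range thus generates $M_{n^2}(\mathbb C)$, which is impossible for a standard map into this algebra.

Next we show that neither kind of small quotient can be allowed in general.

\begin{proposition}\label{small}
There is a commutativity preserver that does not extend modulo the centre on $M_2(\mathbb C)$, and also on a $7$-dimensional algebra whose only simple quotient is $\mathbb C$.
\end{proposition}

\begin{proof}
Let $s_1,s_2,s_3$ be the Pauli matrices. Define a linear map $\ell$ on $M_2(\mathbb C)$ by $\ell(1)=0$, $\ell(s_1)=\ell(s_3)=s_1$, $\ell(s_2)=s_2$. Commuting $2\times2$ matrices are linearly dependent modulo scalars, so $\ell$ satisfies~\eqref{CP}. However, $\mathfrak l_\ell=\mathfrak{sl}_2$ has trivial centre and
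\begin{equation}\label{pauli}
[s_3,[s_1,s_2]]=0,\qquad[\ell(s_3),[\ell(s_1),\ell(s_2)]]=4s_2.
\end{equation}
For the second example, let $A$ be the quotient of $\mathbb C\langle x_1,x_2\rangle$ by the monomials of degree $3$. Send $x_i$ to $s_i$ and all other monomials to $0$. Commuting elements of $A$ have linearly dependent linear parts, so~\eqref{CP} holds. But $[x_1,[x_1,x_2]]=0$, while $[s_1,[s_1,s_2]]\ne0$.
\end{proof}

Passing to the quotient by the centre cannot be avoided either.

\begin{proposition}
On $A=M_3(\mathbb C[\varepsilon]/(\varepsilon^2))$ there is a commutativity preserver that does not extend to the current algebra.
\end{proposition}

\begin{proof}
Write $a=a_0+\varepsilon a_1$. Define a skew-symmetric form on $\mathfrak c(A)$ by $\omega(t^ja,t^kb)=\tr(j\,a_0b_1-k\,a_1b_0)$ if $j+k=3$, and by $0$ otherwise. The cyclic sum of
\[
\omega(t^2[a,b],tc)=2\tr([a_0,b_0]c_1)-\tr([b_0,c_0]a_1)-\tr([c_0,a_0]b_1)
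\]
is zero, so $\omega$ defines a central extension of $\mathfrak c(A)$. The map $\phi(a)=ta$ into this extension satisfies~\eqref{CP}. If $h=[e_{12},e_{21}]$, then $[h,\varepsilon h]=0$, whereas $[[\phi(e_{12}),\phi(e_{21})],\phi(\varepsilon h)]=\omega(t^2h,t\varepsilon h)=4$.
\end{proof}

\section{Functional identities in bimodules}\label{s3}

In this section and the next, $\mathbb F$ is a field of characteristic $0$ and $A$ is a unital $\mathbb F$-algebra with no small quotients. Additive maps are covered by the choice $\mathbb F=\mathbb Q$. By $X$ we denote a unital $A$-bimodule, and $Z(X)=\{m\in X:[m,A]=0\}$. The algebraic dual $A^*$ is a bimodule under $(afb)(c)=f(bca)$, and $Z(A^*)$ is the annihilator of $[A,A]$. A map $A^r\to X$ is called \emph{polynomial} (of degree at most $d$) if its restriction to each affine line is a polynomial of degree at most $d$. Quadratic and cubic maps are the traces of symmetric bilinear and trilinear maps. For the theorems on polynomial identities quoted below we refer to~\cite[Chapter~6]{R}.

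\begin{lemma}\label{full}
Let $f$ be a noncommutative polynomial in $r$ variables over $\mathbb Q$, and let $F\colon A^r\to X$ be polynomial of degree at most $d$, with $F(x)Af(x)=0$ for all $x\in A^r$. Then
\begin{equation}\label{power}
F(x)\bigl(Af(y)\bigr)^{d+1}=0\quad(x,y\in A^r).
\end{equation}
If $f$ is not an identity of $M_n(\mathbb Q)$ for any $n\ge3$, then the values of $f$ generate $A$ as an ideal, and $F=0$.
\end{lemma}

\begin{proof}
Expand $F$ and $f$ at $y+s(x-y)$ as $\sum F_is^i$ and $\sum f_is^i$. Then $f_0=f(y)$, and $F_maf_0=-\sum_{i<m}F_iaf_{m-i}$ for all $a\in A$. By induction, $F_m(Af_0)^{m+1}=0$. Setting $s=1$ gives~\eqref{power}.

Suppose that a simple quotient of $A$ satisfies the identity $f\ne0$. By Kaplansky's theorem it has finite dimension $n^2$ over its centre, and $n\ge3$ by assumption. Extending scalars, we see that $f$ is an identity of $M_n(\mathbb Q)$. Under the last hypothesis of the lemma we therefore have $A=J_1+\dots+J_k$ with $J_i=Af(y_i)A$. Hence $A=A^{kd+1}=\sum_iJ_i^{d+1}$, and~\eqref{power} gives $F=0$.
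\end{proof}

We will apply this to the Capelli polynomials
\[
c_r(w_1,\dots,w_r;y)=\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\,w_{\pi(1)}y_1w_{\pi(2)}\cdots y_{r-1}w_{\pi(r)}.
\]
Recall that if $w_1,\dots,w_r$ are linearly independent matrices, then $c_r(w;y)\ne0$ for some $y$. Since $c_r$ is alternating in the $w_i$, for $z_i\in Z(X)$ and $w_i\in A$ we have
\begin{equation}\label{cap}
\sum_{i=1}^rz_iw_i=0\ \ \Longrightarrow\ \ z_i\,A\,c_r(w;y)=0\quad(1\le i\le r,\ y\in A^{r-1}).
\end{equation}
Note also that the matrices $v^ku^l$, $0\le k,l<n$, are linearly independent in $M_n(\mathbb Q)$ if $v$ is diagonal with distinct entries and $u$ is the cyclic shift.

\begin{lemma}\label{indep}
The following statements hold.
\begin{enumerate}
\item If $z_{kl}\colon A^2\to Z(X)$ are polynomial and $\sum_{k,l=0}^2z_{kl}(u,v)v^ku^l=0$ for all $u,v\in A$, then all $z_{kl}$ are zero.
\item If $d\colon A\to X$ is a derivation, $\lambda\in Z(X)$, and $d(x)+\lambda x\in Z(X)$ for all $x\in A$, then $d=0$ and $\lambda=0$.
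\item $[[A,A],A]=[A,A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{cap} and Lemma~\ref{full}. In (2), the central map $\zeta(x)=d(x)+\lambda x$ satisfies $\lambda x^2-2\zeta(x)x+\zeta(x^2)=0$, so (1) applies. If $f\in A^*$ annihilates $[[A,A],A]$, then the derivation $x\mapsto[f,x]$ takes values in $Z(A^*)$. It vanishes by (2), so $f$ annihilates $[A,A]$.
\end{proof}

For $X=A$, the next proposition says that $A$ is \emph{$3$-free} in the sense of~\cite{BCM}. The strong degree method reaches this conclusion from a single element whose powers are suitably independent. We need a proof that allows a sum over several elements.

\begin{proposition}\label{free}
Let $I,J\subseteq\{1,\dots,m\}$. For $i\in I$ and $j\in J$, let $E_i,F_j\colon A^m\to X$ be maps that do not depend on $x_i$ and $x_j$, respectively. Put
\[
\gamma=\sum_{i\in I}E_ix_i-\sum_{j\in J}x_jF_j.
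\]
\begin{enumerate}
\item If $|I|,|J|\le3$ and $\gamma=0$, then
\[
E_i=\sum_{j\in J\setminus\{i\}}x_jp_{ij}+\nu_i,\qquad F_j=\sum_{i\in I\setminus\{j\}}p_{ij}x_i+\nu_j.
\]
Here $p_{ij}\colon A^m\to X$ does not depend on $x_i,x_j$, while $\nu_k\colon A^m\to Z(X)$ does not depend on $x_k$ and is zero unless $k\in I\cap J$. If the $E_i$ and $F_j$ are multilinear in their variables, so are these maps.
\item If $|I|,|J|\le2$ and $\gamma$ takes values in $Z(X)$, then $\gamma=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal R_i$ be the space of maps $Ex_i$ with $E$ independent of $x_i$, and $\mathcal L_j$ the space of maps $x_jF$ with $F$ independent of $x_j$. A \emph{right operator} on the space of all maps $g\colon A^m\to X$ is a finite sum of operators $g\mapsto g(x_1a_1,\dots,x_ma_m)b$. \emph{Left operators} are defined symmetrically. Right operators preserve each $\mathcal L_j$, left operators preserve each $\mathcal R_i$, and the two kinds commute. For $u,v\in A$, put
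\[
R_i(u)g=g(\dots,x_iu,\dots)-gu,\qquad L_j(v)g=g(\dots,vx_j,\dots)-vg.
\]
For fixed $u,v$ these operators all commute. Moreover, $R_i(u)\mathcal R_i=0$ and $L_j(v)\mathcal L_j=0$.

(1) Let $r=|I|$ and $i\in I$. We construct a right operator $P_i$ that is the identity on $\mathcal R_i$ and annihilates $\mathcal R_k$ for $k\in I\setminus\{i\}$. The product $\prod_{k\in I\setminus\{i\}}(-R_k(u))$ annihilates these $\mathcal R_k$. It sends $Ex_i\in\mathcal R_i$ to
\[
Ex_iu^{r-1}+\sum_{l<r-1}G_lx_iu^l,
\]
where the $G_l$ do not depend on $x_i$. Apply Lemma~\ref{full} to $c_r(1,u,\dots,u^{r-1};y)$. This gives finitely many elements $u_s,a_{sq},b_{sq}\in A$ such that
\[
\sum_qa_{sq}u_s^lb_{sq}=0\quad(l<r-1),\qquad\sum_{s,q}a_{sq}u_s^{r-1}b_{sq}=1.
\]
To obtain $P_i$, take the above product for $u=u_s$, follow it by the operator $g\mapsto\sum_qg(\dots,x_ia_{sq},\dots)b_{sq}$, and sum over $s$. Symmetrically, there are left operators $Q_j$ with the corresponding property for the spaces $\mathcal L_j$, $j\in J$.

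Let $g=\sum E_ix_i=\sum x_jF_j$. Then $g_{ij}=P_iQ_jg=Q_jP_ig$ belongs to $\mathcal R_i\cap\mathcal L_j$. Since $P_ig\in\sum_j\mathcal L_j$, we have $E_ix_i=P_ig=\sum_jg_{ij}$. Similarly, $x_jF_j=\sum_ig_{ij}$. Substituting $1$ for $x_i$ and $x_j$ shows that $g_{ij}=x_jp_{ij}x_i$ if $i\ne j$, and that $g_{ii}=\nu_ix_i=x_i\nu_i$. This proves (1).

(2) We have $\prod_{j\in J}L_j(v)\prod_{i\in I}R_i(u)\gamma=0$. At a fixed point $x\in A^m$ this is a relation among the $v^ku^l$, $k,l\le2$, with central coefficients, one of which is $\pm\gamma(x)$. By~\eqref{cap} and Lemma~\ref{full}, $\gamma(x)A=0$.
\end{proof}

The following lemma is essentially known; see~\cite{Br05}. We include a short proof based on two classical identities.

\begin{lemma}\label{jordan}
Every Jordan derivation $d\colon A\to X$ is a derivation.
\end{lemma}

\begin{proof}
Put $\delta=d(xy)-d(x)y-xd(y)$. A Jordan derivation obeys the Leibniz rule on expressions $abc+cba$. Applying $d$ to
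\begin{align*}
x(yay)x+y(xax)y&=(xy)a(yx)+(yx)a(xy),\\
xy(xy)+(xy)yx&=(xy)^2+xy^2x
\end{align*}
gives $\delta a[x,y]+[x,y]a\delta=0$ and $\delta[x,y]=0$. Hence $\delta A[x,y]^2=0$, and Lemma~\ref{full} shows that $\delta=0$.
\end{proof}

\begin{lemma}\label{quasi}
Let $\Psi\colon A\to X$ be a linear map with $[\Psi(x^2),x]=[\Psi(x),x^2]$ for all $x\in A$. Then $\Psi(x)=d(x)+\lambda x+\zeta(x)$, where $d$ is a derivation, $\lambda\in Z(X)$, and $\zeta\colon A\to Z(X)$ is linear.
\end{lemma}

\begin{proof}
The quadratic map $q(x)=\Psi(x^2)-x\Psi(x)-\Psi(x)x$ satisfies $[q(x),x]=0$. Linearizing and using Proposition~\ref{free}(1), we get $q(x)=xp(x)+\nu(x)$ with $p$ linear and $\nu$ central. Thus $x[p(x),x]=0$. The same proposition, with $I=\emptyset$, gives $[p(x),x]=0$. Repeating both steps for $p$ yields $p(x)=mx+\mu(x)$ with $m$ and $\mu(x)$ central.

Put $d(x)=\Psi(x)+mx+\frac12\mu(x)$. Then
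\[
d(xy+yx)=d(x)y+xd(y)+d(y)x+yd(x)+2\kappa(x,y)
\]
for a symmetric bilinear map $\kappa$ into $Z(X)$. Compute $d(x^4)$ once from the pair $(x^2,x^2)$, and once from the pairs $(x^2,x)$ and $(x^3,x)$. Comparison gives
\[
\kappa(x,x)x^2-\kappa(x^2,x)x+\kappa(x^2,x^2)-\kappa(x^3,x)=0.
\]
By Lemma~\ref{indep}(1), $\kappa=0$. So $d$ is a derivation by Lemma~\ref{jordan}.
\end{proof}

Our last identity is cubic and has central values. It is not covered by Proposition~\ref{free}, as the identity $\det x=x\operatorname{adj}(x)$ on $M_3(\mathbb F)$ shows.

\begin{lemma}\label{cubic}
Let $e,e'\colon A\to X$ be quadratic maps such that $\gamma(x)=e(x)x+xe'(x)$ lies in $Z(X)$ for all $x\in A$. Suppose that, for some linear map $\lambda\colon A\to Z(X)$,
\begin{equation}\label{shift}
\gamma(x+s)=\gamma(x)-s\lambda(x^2)-s^2\lambda(x)\quad(x\in A,\ s\in\mathbb F).
\end{equation}
Then $\gamma=0$ and $\lambda=0$.
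\end{lemma}

\begin{proof}
It suffices to prove that $\gamma=0$. The operator $\prod_{j=1}^3L_j(v)\prod_{i=1}^3R_i(u)$ annihilates the full linearization of $\gamma$. Evaluating at $(1,1,1)$, we obtain
\begin{equation}\label{G}
\sum_{k,l=0}^3G_{kl}v^ku^l=0,\quad\text{where}\quad\gamma\bigl((v-r)(u-s)\bigr)=\sum_{k,l=0}^3G_{kl}r^ks^l
\end{equation}
for $r,s\in\mathbb F$. Here $G_{00}=\gamma(vu)$, $G_{30}=-\gamma(u)$, $G_{03}=-\gamma(v)$, and $G_{33}=\gamma(1)=0$. From now on we use only~\eqref{shift} and~\eqref{G}.

By Lemma~\ref{full}, having no small quotients is equivalent to $1$ lying in the ideal generated by the values of $c_3(1,u,u^2;y)$. Every element of $A$ therefore lies in a finitely generated unital subalgebra with no small quotients, and we may assume that $A$ is finitely generated. Let $N$ be the bimodule generated by $\gamma(A)$. It contains $\lambda(A)$ and all $G_{kl}$. Suppose that $N\ne0$. As $N$ is generated by central elements, its left and right annihilators coincide. Let $\bar A$ be the quotient of $A$ by this ideal.

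Let $f$ be the Capelli polynomial $c_{16}$ evaluated at the monomials $v^ku^l$, $0\le k,l\le3$. By~\eqref{G} and~\eqref{cap}, $\gamma(u)Af(u,v,y)=0$. Hence~\eqref{power} shows that $\bar A$ satisfies the identity $(zf)^4=0$, where $z$ is a new variable. This identity fails in $M_n(\mathbb Q)$ for $n\ge4$. By Kaplansky's theorem, every primitive quotient of $\bar A$ is thus simple of dimension $9$ over its centre.

By the Razmyslov--Kemer--Braun theorem, the Jacobson radical $\mathfrak r$ of the finitely generated PI-algebra $\bar A$ is nilpotent. So $N/\mathfrak rN\ne0$, and we replace $N$ by this bimodule. The algebra $\bar A/\mathfrak r$ satisfies the identities of $3\times3$ matrices and has no small quotients. By the Artin--Procesi theorem it is an Azumaya algebra of rank $9$. It therefore has a reduced trace $\tr$ and a reduced norm $\det$, with values in its centre, and the Cayley--Hamilton identity of degree $3$ holds in it.

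Use this identity to eliminate $u^3$ and $v^3$ from~\eqref{G}. By Lemma~\ref{indep}(1), the resulting coefficient of $v^0u^0$ vanishes:
\[
\gamma(vu)=\det(v)\gamma(u)+\det(u)\gamma(v).
\]
Put $v=x+r$, $u=y+s$ and $w=xy+sx+ry$. By~\eqref{shift},
\begin{equation}\label{last}
\gamma(w)-rs\lambda(w^2)-r^2s^2\lambda(w)=\det(x+r)\gamma(y+s)+\det(y+s)\gamma(x+r).
\end{equation}
The coefficients of $r^2s^2$ give
\[
2\lambda(xy)+\lambda(yx)=\tr(x)\lambda(y)+\tr(y)\lambda(x).
\]
The right-hand side is symmetric, so $\lambda$ vanishes on $[A,A]$. Taking $x\in[A,A]$, we see that $\lambda$ vanishes on the commutator ideal $[A,A]A$, which is $A$. Now set $y=x$ in~\eqref{last} and compare the coefficients of $r^2s$. We get $3\gamma(x)=0$ for all $x$. This contradicts $N\ne0$.
\end{proof}

\section{Algebras with no small quotients}\label{s4}

Let $\mathfrak u$ be the quotient of the free Lie algebra on the vector space $A$ by the relations $[\widehat{x^2},\hat x]=0$, where $\hat x$ is the generator corresponding to $x\in A$. It is graded: $\mathfrak u=\bigoplus_{n\ge1}\mathfrak u_n$ with $\mathfrak u_{n+1}=[\mathfrak u_n,\mathfrak u_1]$. A linear map $\phi$ satisfies~\eqref{SQ} exactly when $\hat x\mapsto\phi(x)$ extends to a Lie homomorphism on $\mathfrak u$. In particular, there is a Lie homomorphism $\pi\colon\mathfrak u\to A$ with $\pi(\hat x)=x$. By Lemma~\ref{indep}(3), $\pi(\mathfrak u_n)=[A,A]$ for $n\ge2$, and
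\[
\mathfrak c(A)=tA\oplus t^2[A,A]\oplus t^3[A,A]\oplus\cdots.
\]

\begin{lemma}\label{key}
Let $n\ge2$ and $\xi\in\mathfrak u_n^*$. Then there exist a derivation $D\colon A\to A^*$ and $\lambda\in Z(A^*)$ such that
\[
\xi([u,\hat b])=\bigl(D(b)+\lambda b\bigr)(\pi(u))\quad(u\in\mathfrak u_{n-1},\ b\in A).
\]
For $n=2$ one can take $\lambda=0$.
\end{lemma}

\begin{proof}
For $n=2$, put $D(b)(a)=\xi([\hat a,\hat b])$. Linearizing the defining relation shows that $D$ is a Jordan derivation (as in~\cite{ABEV2}). By Lemma~\ref{jordan} it is a derivation. Since $D(1)=0$ for every $\xi$, the element $\hat1$ is central in $\mathfrak u$.

Assume the statement for $n$, and let $\xi\in\mathfrak u_{n+1}^*$. For $c\in A$, apply it to the functional $\xi([\,\cdot\,,\hat c])$ on $\mathfrak u_n$. We obtain derivations $D_c$ and elements $\lambda(c)\in Z(A^*)$ such that the maps $E_c(b)=D_c(b)+\lambda(c)b$ satisfy
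\begin{equation}\label{E}
\xi([[u,\hat b],\hat c])=E_c(b)(\pi(u))\quad(u\in\mathfrak u_{n-1},\ b,c\in A).
\end{equation}
By making the choices on a basis containing $1$, we may assume that $D_c$ and $\lambda(c)$ are linear in $c$ and vanish for $c=1$.

Put $\gamma(x)=E_x(x^2)-E_{x^2}(x)$. Since $\ad\hat x$ and $\ad\widehat{x^2}$ commute, \eqref{E} shows that $\gamma(x)$ vanishes on $\pi(\mathfrak u_{n-1})\supseteq[A,A]$. Thus $\gamma(x)\in Z(A^*)$. From $E_1=0$ and $E_c(1)=\lambda(c)$ we see that $\gamma$ satisfies~\eqref{shift}.

Embed $A^*$ in an injective $A\otimes A^{\rm op}$-module $Y$. Every derivation into $Y$ is inner, because $H^1(A,Y)=\operatorname{Ext}^1_{A\otimes A^{\rm op}}(A,Y)=0$. Hence $D_c(b)=[\Psi(c),b]$ for some linear map $\Psi\colon A\to Y$, and
\[
\gamma(x)=[\Psi(x),x^2]-[\Psi(x^2),x]+\lambda(x)x^2-\lambda(x^2)x.
\]
Lemma~\ref{cubic} now gives $\gamma=0$ and $\lambda=0$. So Lemma~\ref{quasi} applies to $\Psi$. Removing the central summand does not change $D_c$, and we may assume that $\Psi(c)=d(c)+\lambda'c$, where $d\colon A\to Y$ is a derivation and $\lambda'\in Z(Y)$.

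As $[\Psi(c),b]\in A^*$, the map induced by $\Psi$ into $Y/A^*$ takes central values. By Lemma~\ref{indep}(2), $d(A)\subseteq A^*$ and $\lambda'\in Z(A^*)$. We can therefore rewrite~\eqref{E} as
\[
\xi([[u,\hat b],\hat c])=[\Psi(c),b](\pi(u))=-\Psi(c)\bigl(\pi([u,\hat b])\bigr).
\]
The elements $[u,\hat b]$ span $\mathfrak u_n$, so the statement holds for $n+1$ with $-d$ and $-\lambda'$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a unital algebra with no small quotients over a field of characteristic $0$. Let $\phi$ be a linear map from $A$ into an arbitrary Lie algebra such that $[\phi(x^2),\phi(x)]=0$ for all $x\in A$. Then there is a unique Lie homomorphism
\[
\Theta\colon\mathfrak c(A)\to\mathfrak l_\phi/Z(\mathfrak l_\phi)
\]
with $\Theta(ta)=\phi(a)+Z(\mathfrak l_\phi)$ for all $a\in A$.
\end{theorem}

\begin{proof}
Let $u\in\mathfrak u_n$ satisfy $\pi(u)=0$. By Lemma~\ref{key}, every functional on $\mathfrak u_{n+1}$ vanishes on $[u,\mathfrak u_1]$. So $u$ is central in $\mathfrak u$. Hence the surjective graded homomorphism $\mathfrak u\to\mathfrak c(A)$ given by $u\mapsto t^n\pi(u)$ on $\mathfrak u_n$ has central kernel. The surjection $\mathfrak u\to\mathfrak l_\phi$ maps this kernel into $Z(\mathfrak l_\phi)$, and so induces $\Theta$. Uniqueness holds because $tA$ generates $\mathfrak c(A)$.
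\end{proof}

In particular, if $Z(\mathfrak l_\phi)=0$, then~\eqref{CP}, \eqref{SQ} and the existence of an extension to the current algebra are equivalent. For matrix targets we get an explicit formula. Applied to a composition series, it also describes the diagonal blocks of any preserver into $M_m(\mathbb C)$.

\begin{corollary}
Let $\mathbb F=\mathbb C$, and let $\phi\colon A\to M_m(\mathbb C)$ be a linear map whose range acts irreducibly on $\mathbb C^m$. Then $\phi$ preserves commutativity if and only if $\mathbb C^m\cong V_1\otimes\dots\otimes V_k$ in such a way that
\[
\phi(a)=\mu(a)1+\sum_{i=1}^k\lambda_i\,1\otimes\dots\otimes\rho_i(a)\otimes\dots\otimes1\quad(a\in A),
\]
where $\mu\in A^*$, $\lambda_i\in\mathbb C$, and $\rho_i\colon A\to\operatorname{End}(V_i)$ are Lie homomorphisms.
\end{corollary}

\begin{proof}
Sufficiency is clear. For necessity, recall that an irreducible Lie algebra of complex matrices is the direct sum of its centre, which consists of scalars, and simple ideals $\mathfrak s_1,\dots,\mathfrak s_k$. The space is then a tensor product of $\mathfrak s_i$-modules $V_i$. Apply this to $\mathfrak l_\phi$ and write $\phi=\mu+\sum\psi_i$ accordingly.

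By Theorem~\ref{main}, $\psi_i(a)=\Theta_i(ta)$ for a surjective homomorphism $\Theta_i\colon\mathfrak c(A)\to\mathfrak s_i$. The ideal $\mathfrak k=\bigoplus_{n\ge1}t^n[A,A]$ has abelian quotient, so $\Theta_i(\mathfrak k)=\mathfrak s_i$. For $u,v\in\mathfrak k$,
\[
[\Theta_i(tu),\Theta_i(v)]=[\Theta_i(u),\Theta_i(tv)]=\Theta_i(t[u,v]).
\]
Therefore $\Theta_i(u)\mapsto\Theta_i(tu)$ is a well-defined endomorphism of the adjoint module $\mathfrak s_i$, and hence a scalar $\lambda_i$. It follows that $[\psi_i(a),\psi_i(b)]=\lambda_i\psi_i([a,b])$. Since $\psi_i(A)$ generates $\mathfrak s_i$, we have $\lambda_i\ne0$. Take $\rho_i=\lambda_i^{-1}\psi_i$.
\end{proof}

The results of Section~\ref{s3} also improve the surjective theory. The next corollary is the main theorem of~\cite{BEPV} when $\mathbb F=\mathbb Q$, both algebras are Banach algebras, and $B$ is semisimple.

\begin{corollary}
Let $A$ and $B$ be unital $\mathbb F$-algebras with no small quotients, and let $\phi\colon A\to B$ be a linear surjection satisfying~\eqref{SQ}. Then $\phi=\lambda\sigma+\zeta$, where $\lambda\in Z(B)$ is invertible, $\zeta$ maps into $Z(B)$, and $\sigma\colon A\to B$ is a linear surjection such that $e\sigma$ is a homomorphism and $(1-e)\sigma$ is an antihomomorphism for some central idempotent $e$.
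\end{corollary}

\begin{proof}
The case $n=2$ of Lemma~\ref{key} says that
\[
[\phi(xy),\phi(z)]+[\phi(yz),\phi(x)]+[\phi(zx),\phi(y)]=0,
\]
and $B$ is $3$-free by Proposition~\ref{free}. From these two facts and surjectivity alone, the first part of the proof of~\cite[Theorem~5.3]{Br20} produces $\lambda_1,\lambda_2\in Z(B)$, a linear map $\mu$ and a bilinear map $\nu$, both with values in $Z(B)$, such that
\begin{gather*}
\phi(xy)=\lambda_1\phi(x)\phi(y)+\lambda_2\phi(y)\phi(x)+\mu(x)\phi(y)+\mu(y)\phi(x)+\nu(x,y),\\
\lambda_1\lambda_2=0,\qquad(\lambda_1+\lambda_2)\nu(x,y)+\mu(xy)=\mu(x)\mu(y).
\end{gather*}
Suppose that $\lambda_1+\lambda_2$ lies in a maximal ideal $P$. Then $\lambda_1,\lambda_2\in P$. Modulo $P$, the map $\mu$ is a homomorphism into a field, and hence is zero. The first formula with $y=1$ then makes $B/P$ commutative, a contradiction.

So $\lambda=(\lambda_1+\lambda_2)^{-1}$ exists. Put $e=\lambda\lambda_1$, $\sigma=\lambda^{-1}\phi+\mu$ and $\zeta=-\lambda\mu$. The formulas show that $e$ is idempotent, $e\sigma$ is a homomorphism and $(1-e)\sigma$ is an antihomomorphism. Finally, $S=\sigma(A)$ is a Jordan subalgebra containing $[[S,S],S]=[[B,B],B]=[B,B]$, and is therefore a subalgebra. Since $[x,y]b=[x,yb]-y[x,b]$, it contains the ideal generated by $[S,S]\supseteq[[B,B],[B,B]]$. This ideal is $B$ by Lemma~\ref{full}.
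\end{proof}

\section{$C^*$-algebras}\label{s5}

A linear map $\phi$ is \emph{self-adjoint} if $\phi(a^*)=\phi(a)^*$. A \emph{Lie $*$-homomorphism} is a self-adjoint Lie homomorphism. For bounded self-adjoint preservers we will remove the centre from Theorem~\ref{main}, and then decompose $\Theta$ spectrally with respect to $t$.

We use the following consequence of Goldstein's work~\cite{G}, proved in~\cite[Propositions~2.1 and~3.1]{ABEV1}. If $A$ is a $C^*$-algebra and $\beta$ is a bounded bilinear map from $A\times A$ into a Banach space that vanishes on commuting pairs, then
\begin{equation}\label{zlpd}
\beta(a,b)=T([a,b]),\qquad\|T\|\le\kappa\|\beta\|,
\end{equation}
for a unique linear map $T$ on $[A,A]$. The constant $\kappa$ depends only on $A$. To see this, apply the cited result to the canonical map into the quotient of $A\widehat\otimes A$ by the closed span of $\{a\otimes b:[a,b]=0\}$.

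In the next three lemmas, $M$ is a von Neumann algebra with no summand of type $\mathrm I_1$ or $\mathrm I_2$. Such an algebra has no small quotients (see~\cite[Section~3]{BEPV}). The space $[M,M]$ is closed and $M=[M,M]\oplus Z_0$, where $Z_0$ is the centre of the finite summand~\cite{FH,H,PT}. We fix a non-zero bounded self-adjoint commutativity preserver $\phi\colon M\to B(H)$ and put $N=\phi(M)''$.

\begin{lemma}\label{tower}
There are bounded self-adjoint maps $\phi_k\colon M\to N$, $k\ge1$, and a constant $C$ such that $\phi_1=\phi$, $\phi_k(Z_0)=0$ for $k\ge2$, $\|\phi_k\|\le C^k$, and
\[
[\phi_j(a),\phi_k(b)]=\phi_{j+k}([a,b])\quad(a,b\in M,\ j,k\ge1).
\]
\end{lemma}

\begin{proof}
Let $\tilde\phi\colon\mathfrak u\to N$ be the Lie homomorphism induced by $\phi$. We construct $\phi_n$ inductively so that $\tilde\phi=\phi_n\pi$ on $\mathfrak u_n$. Given $\phi_n$, we claim that $\beta(a,b)=[\phi_n(a),\phi(b)]$ vanishes whenever $[a,b]=0$. Since $\beta(Z_0,M)=0$, we may assume that $a=\pi(u)$ with $u\in\mathfrak u_n$. By the proof of Theorem~\ref{main}, $[u,\hat b]$ is central in $\mathfrak u$. Hence the commutator $\beta(a,b)=\tilde\phi([u,\hat b])$ lies in $Z(N)$. It is quasinilpotent by the Kleinecke--Shirokov theorem, and it is normal. So it is zero.

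Now~\eqref{zlpd} defines $\phi_{n+1}$ on $[M,M]$ by $\phi_{n+1}([a,b])=\beta(a,b)$, and we extend it by zero on $Z_0$. This map is self-adjoint and satisfies $\tilde\phi=\phi_{n+1}\pi$ on $\mathfrak u_{n+1}$. Its norm is at most a fixed multiple of $\|\phi_n\|$. The displayed relation holds for $a,b\in[M,M]$ because $\tilde\phi$ is a Lie homomorphism. Both of its sides vanish if $a$ or $b$ lies in $Z_0$.
\end{proof}

For an entire function $g(t)=\sum g_kt^k$, put $\Phi_g=\sum g_k\phi_{k+1}$. Then $\Phi_1=\phi$, and
\begin{equation}\label{calc}
[\Phi_f(a),\Phi_g(b)]=\Phi_{tfg}([a,b]).
\end{equation}
Let $I=[-2\|\phi\|,2\|\phi\|]$, and let $\|g\|_I$ be the supremum norm on $I$.

\begin{lemma}\label{sup}
If $g$ is a real polynomial with $g(0)=0$ and $v\in M$ is a partial isometry with $v^2=0$, then
\begin{equation}\label{sharp}
\|\Phi_g(v+v^*)\|\le\|\phi\|\,\|g\|_I.
\end{equation}
Moreover, there is a constant $C'$ such that $\|\Phi_g\|\le C'\|g\|_I$ for every polynomial $g$.
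\end{lemma}

\begin{proof}
Put $x=v+v^*$, $y=i(v^*-v)$ and $z=[v,v^*]$. Then $\frac i2[y,z]=-x$ and $\frac i2[y,x]=z$. For a real polynomial $f$, the operators $U_\pm=\exp(\pm\frac i2\Phi_f(y))$ are unitary, and~\eqref{calc} gives
\[
U_\pm\phi(z)U_\pm^*=\Phi_{\cos(tf)}(z)\mp\Phi_{\sin(tf)}(x).
\]
Subtracting, we obtain $\|\Phi_{\sin(tf)}(x)\|\le\|\phi\|$.

Let $g$ be as in the statement, with $\|g\|_I<1$. The function $t^{-1}\arcsin g(t)$ is holomorphic on an open rectangle containing $I$ and is real on $I$. By Runge's theorem, there are real polynomials $f_n$ such that $\sin(tf_n)\to g$ uniformly on a complex neighbourhood of $I$. Since $[vv^*,v]=v$, we have $\Phi_k(v)=k(\delta)\phi(v)$ for every entire function $k$, where $\delta=\ad\phi(vv^*)$. The operator $\delta$ on $N$ has spectrum in $I$. The same holds with $v^*$ in place of $v$. By continuity of the holomorphic functional calculus, $\Phi_{\sin(tf_n)}(x)\to\Phi_g(x)$. This proves~\eqref{sharp}.

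Applying~\eqref{sharp} to $v$ and $iv$ gives $\|\Phi_g(v)\|\le\|\phi\|\|g\|_I$. Let $p$ be a projection. By the polar decomposition and the spectral theorem, each contraction in $pM(1-p)$ lies in the closed convex hull of such elements $v$. Hence $\|\Phi_g([p,b])\|\le2\|\phi\|\|g\|_I\|b\|$. Positive contractions lie in the closed convex hull of the projections, so
\[
\|\Phi_g([a,b])\|\le8\|\phi\|\|g\|_I\|a\|\|b\|\quad(a,b\in M).
\]
Now~\eqref{zlpd} bounds $\Phi_g$ on $[M,M]$, and $\Phi_g(Z_0)=0$. For a general polynomial, separate the constant term and the real and imaginary parts.
\end{proof}

Write $Z(N)=C(\Omega)$. If $z_1,\dots,z_m$ are orthogonal projections in $Z(N)$ and $g=\sum g_j\otimes z_j$ with polynomials $g_j$, put $\Phi_g=\sum z_j\Phi_{g_j}$. Such functions are dense in $C(I\times\Omega)$, and $\|\Phi_g\|\le C'\|g\|_\infty$. Thus $g\mapsto\Phi_g(a)$ extends to $C(I\times\Omega)$, and then to a weak$^*$-continuous map $C(I\times\Omega)^{**}\to N$. In particular, $\Phi_g$ is defined for bounded Borel functions $g$. For each $a\in M$ and $\eta\in N_*$, the number $\eta(\Phi_g(a))$ is the integral of $g$ against a regular measure. Let $\Sigma$ be the closure of the union of the supports of these measures.

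By separate weak$^*$-continuity, \eqref{calc} remains valid, with $t$ the first coordinate. So do the following properties:
\begin{itemize}
\item $\Phi_g$ is self-adjoint if $g$ is real;
\item $\Phi_g(Z_0)=0$ if $g$ vanishes on $\{0\}\times\Omega$;
\item $\Phi_{kg}=\hat k\Phi_g$ if $k$ is a bounded Borel function on $\Omega$ and $\hat k\in Z(N)$ is its spectral integral.
\end{itemize}
If $S$ is a Borel set on which $|t|$ is bounded away from $0$, then
\[
\rho_S=\Phi_{1_S/t}
\]
is a bounded Lie $*$-homomorphism vanishing on $Z_0$. Disjoint sets give commuting ranges. If $\rho_S=0$, then $\Phi_g=0$ for every $g$ vanishing off $S$, since $\Phi_g([a,b])=[\rho_S(a),\Phi_g(b)]$.

\begin{lemma}\label{fibre}
If $(\lambda_1,\omega),\dots,(\lambda_m,\omega)$ are distinct points of $\Sigma$, then $\sum_j|\lambda_j|\le\|\phi\|$.
\end{lemma}

\begin{proof}
By a maximality argument, there is a partial isometry $w\in M$ with $w^2=0$ such that $e_0=1-ww^*-w^*w$ is abelian. Let $x=w+w^*=e_1-e_{-1}$ be the spectral decomposition. Then $e_1\sim e_{-1}$. As $M$ has no abelian summand, $e_1$ has central support $1$, and so $e_0\precsim e_1$. The spaces $e_iMe_j$ with $i\ne j$ therefore generate $M$ as an algebra, and they lie in $[x,M]$. Since $[ab,c]=[a,bc]+[b,ca]$, a Lie homomorphism that vanishes at $x$ vanishes on $[M,M]$.

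We may assume that all $\lambda_j$ are non-zero. Choose disjoint relatively open intervals $I_j\subseteq I$ with $\lambda_j\in I_j$ and $\varepsilon_j=\inf_{I_j}|t|>0$. Put $\sigma_j=\rho_{I_j\times\Omega}$. Let $N_j$ be the von Neumann algebra generated by $Z(N)$ and the ranges of all $\Phi_g$ with $g$ vanishing off $I_j\times\Omega$. These algebras commute with each other. Each $\phi(a)$ is the sum of an element of $N_j$ and an element of $N_j'$, so $Z(N_j)=Z(N)$.

On the span of $w$, $w^*$ and $[w,w^*]$, the map $\sigma_j$ integrates to a unitary representation of $SU(2)$ in $N_j$. Hence $\sigma_j(x)$ has integer spectrum and is unitarily equivalent in $N_j$ to $-\sigma_j(x)$. Let $p_j$ be its spectral projection for $[1,\infty)$, and let $z_j\in Z(N)$ be the central support of $p_j$ in $N_j$. Then $(1-z_j)\sigma_j(x)=0$, and hence $(1-z_j)\sigma_j=0$ by the first paragraph. The open set $I_j\times\{z_j=0\}$ is thus disjoint from $\Sigma$, so $z_j(\omega)=1$. Consequently $z_1\cdots z_m\ne0$.

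This forces $p_1\cdots p_m\ne0$, because the algebras $N_j$ commute and $z_j$ is the supremum of the unitary conjugates of $p_j$ in $N_j$. Therefore
\[
\sum_j\varepsilon_j\le\Bigl\|\sum_j\varepsilon_j\sigma_j(x)\Bigr\|=\|\Phi_g(x)\|,\qquad g=\sum_j\varepsilon_j1_{I_j}/t.
\]
The function $g$ is a pointwise limit of real polynomials that vanish at $0$ and are bounded by $1$ on $I$. By~\eqref{sharp}, $\|\Phi_g(x)\|\le\|\phi\|$. Shrinking the intervals completes the proof.
\end{proof}

\begin{theorem}\label{cstar}
For a $C^*$-algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item $A$ has no two-dimensional irreducible representation.
\item For every Hilbert space $H$, every bounded self-adjoint linear map $\phi\colon A\to B(H)$ that preserves commutativity has the form
\begin{equation}\label{form}
\phi(a)=\mu(a)+\sum_{i=1}^\infty h_i\rho_i(a)\quad(a\in A),
\end{equation}
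the series converging in the weak$^*$ topology. Here, with $N=\phi(A)''$, the map $\mu\colon A\to Z(N)$ is bounded, linear and self-adjoint, the $\rho_i\colon A\to N$ are bounded Lie $*$-homomorphisms with mutually commuting ranges, and the $h_i\in Z(N)$ are self-adjoint with $\sum_i|h_i|\le\|\phi\|1$.
\end{enumerate}
Every map of the form~\eqref{form} preserves commutativity.
\end{theorem}

\begin{proof}
A map of the form~\eqref{form} satisfies
\[
[\phi(a),\phi(b)]=\sum h_i^2\rho_i([a,b]),\qquad[\phi(c),[\phi(a),\phi(b)]]=\sum h_i^3\rho_i([c,[a,b]]).
\]
The first formula gives the last assertion. The second shows that $[\phi([a,b]),[\phi(a),\phi(b)]]=0$. By~\eqref{pauli}, this fails for the composition of a two-dimensional irreducible representation with the self-adjoint map $\ell$ of Proposition~\ref{small}. Hence (2) implies (1).

Assume (1), and extend $\phi$ to a weak$^*$-continuous map $A^{**}\to N$. For $\eta\in N_*$, \eqref{zlpd} and the Hahn--Banach theorem give a bounded functional $\tau$ on $A$ with $\eta([\phi(a),\phi(b)])=\tau([a,b])$. Both sides are separately weak$^*$-continuous, so this holds on $A^{**}$. The extension therefore preserves commutativity.

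The algebra $A^{**}$ has no summand of type $\mathrm I_2$. Otherwise the image of $A$ in that summand would be a noncommutative $C^*$-algebra satisfying the identities of $M_2(\mathbb C)$, contrary to (1). The abelian summand of $A^{**}$ is mapped into $Z(N)$, and its contribution can be added to $\mu$. If $M$ is the complementary summand, then $Z(\phi(M)'')\subseteq Z(N)$. We may thus assume that we are in the setting of Lemmas~\ref{tower}--\ref{fibre}.

Split $I\setminus\{0\}$ into countably many intervals $J$, each bounded away from $0$. By Lemma~\ref{fibre}, each fibre $\Sigma_\omega=\{\lambda:(\lambda,\omega)\in\Sigma\}$ meets $J$ in a finite set. Let $k_{J,n}(\omega)$ be the $n$th smallest point of $\Sigma_\omega\cap J$, or $0$ if there is no such point. For every interval $J'$, the set $\{\omega:\Sigma_\omega\cap J'\ne\emptyset\}$ is $\sigma$-compact. Separating points by rational intervals, we see that the sets $\{\omega:|\Sigma_\omega\cap J'|\ge n\}$ are Borel. Hence so are the functions $k_{J,n}$. Enumerate them as $k_1,k_2,\dots$. Then $\sum_i|k_i|\le\|\phi\|$, and the Borel sets
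\[
S_i=\{(k_i(\omega),\omega):k_i(\omega)\ne0\}
\]
partition $\Sigma\setminus(\{0\}\times\Omega)$.

Put $\rho_i=\rho_{S_i}$, $h_i=\hat k_i$ and $\mu=\Phi_{1_{\{0\}\times\Omega}}$. Since $t=k_i$ on $S_i$, we have $\Phi_{1_{S_i}}=h_i\rho_i$. By~\eqref{calc}, the range of $\mu$ commutes with that of $\phi=\Phi_1$, so it lies in $Z(N)$. Countable additivity now gives~\eqref{form}.
\end{proof}

The maps~\eqref{tensor} attain the bound on the weights. When $\Omega$ is a single point, we obtain the following form of the theorem.

\begin{corollary}
Let $A$ be a $C^*$-algebra with no two-dimensional irreducible representation, and let $\phi\colon A\to B(H)$ be a bounded self-adjoint commutativity preserver whose range generates a factor. Then
\[
\phi(a)=\mu(a)1+\sum_{\lambda\in\Lambda}\lambda\rho_\lambda(a)\quad(a\in A),
\]
where $\mu$ is a bounded self-adjoint functional, $\Lambda\subseteq\mathbb R\setminus\{0\}$ satisfies $\sum_{\lambda\in\Lambda}|\lambda|\le\|\phi\|$, and the $\rho_\lambda$ are bounded Lie $*$-homomorphisms with mutually commuting ranges.
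\end{corollary}

\begin{thebibliography}{99}

\bibitem{ABEV0} J. Alaminos, M. Bre\v sar, J. Extremera and A.\,R. Villena, Maps preserving zero products, \emph{Studia Math.} 193 (2009), 131--159.

\bibitem{ABEV1} J. Alaminos, M. Bre\v sar, J. Extremera and A.\,R. Villena, Zero Lie product determined Banach algebras, \emph{Studia Math.} 239 (2017), 189--199.

\bibitem{ABEV2} J. Alaminos, M. Bre\v sar, J. Extremera and A.\,R. Villena, Zero Lie product determined Banach algebras, II, \emph{J. Math. Anal. Appl.} 474 (2019), 1498--1511.

\bibitem{ABV} J. Alaminos, M. Bre\v sar and A.\,R. Villena, The strong degree of von Neumann algebras and the structure of Lie and Jordan derivations, \emph{Math. Proc. Cambridge Philos. Soc.} 137 (2004), 441--463.

\bibitem{Br93} M. Bre\v sar, Commuting traces of biadditive mappings, commutativity-preserving mappings and Lie mappings, \emph{Trans. Amer. Math. Soc.} 335 (1993), 525--546.

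\bibitem{Br05} M. Bre\v sar, Jordan derivations revisited, \emph{Math. Proc. Cambridge Philos. Soc.} 139 (2005), 411--425.

\bibitem{Br20} M. Bre\v sar, Functional identities and zero Lie product determined Banach algebras, \emph{Q. J. Math.} 71 (2020), 649--665; arXiv:1912.07856.

\bibitem{BCM} M. Bre\v sar, M.\,A. Chebotar and W.\,S. Martindale 3rd, \emph{Functional Identities}, Birkh\"auser, Basel, 2007.

\bibitem{BEPV} M. Bre\v sar, G.\,M. Escolano, A.\,M. Peralta and A.\,R. Villena, Commutativity preserving mappings in Banach algebras, arXiv:2605.07666.

\bibitem{BM} M. Bre\v sar and C.\,R. Miers, Commutativity preserving mappings of von Neumann algebras, \emph{Canad. J. Math.} 45 (1993), 695--708.

\bibitem{BS} M. Bre\v sar and P. \v Semrl, On bilinear maps on matrices with applications to commutativity preservers, \emph{J. Algebra} 301 (2006), 803--837.

\bibitem{CG} V. Chari and J. Greenstein, An application of free Lie algebras to current algebras and their representation theory, arXiv:math/0502409.

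\bibitem{FH} T. Fack and P. de la Harpe, Sommes de commutateurs dans les alg\`ebres de von Neumann finies continues, \emph{Ann. Inst. Fourier} 30 (1980), 49--73.

\bibitem{GL} H. Garland and J. Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, \emph{Invent. Math.} 34 (1976), 37--76.

\bibitem{G} S. Goldstein, Stationarity of operator algebras, \emph{J. Funct. Anal.} 118 (1993), 275--308.

\bibitem{H} H. Halpern, Commutators in properly infinite von Neumann algebras, \emph{Trans. Amer. Math. Soc.} 139 (1969), 55--73.

\bibitem{JN} B. Janssens and K.-H. Neeb, Norm continuous unitary representations of Lie algebras of smooth sections, \emph{Int. Math. Res. Not.} (2015), 9081--9137.

\bibitem{ORS} M. Omladi\v c, H. Radjavi and P. \v Semrl, Preserving commutativity, \emph{J. Pure Appl. Algebra} 156 (2001), 309--328.

\bibitem{PT} C. Pearcy and D. Topping, Commutators and certain $\mathrm{II}_1$-factors, \emph{J. Funct. Anal.} 3 (1969), 69--78.

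\bibitem{R} L.\,H. Rowen, \emph{Ring Theory}, Vol.~II, Academic Press, Boston, 1988.

\bibitem{W} W. Watkins, Linear maps that preserve commuting pairs of matrices, \emph{Linear Algebra Appl.} 14 (1976), 29--35.

\end{thebibliography}

\end{document}
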